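\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Sums of three cubes with a small linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that the integral Hasse principle holds for 100\% of the equations $x^3+y^3+z^3+ax=k$ with $|k|\le K$ and $|a|\le K^{2/9+\delta}$, for small fixed $\delta>0$. With a linear term in each variable, the exponent $2/9$ drops to $2/21$.
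\end{abstract}

\maketitle

\section{Introduction}

This article concerns the integral Hasse principle for equations close to
\begin{equation}\label{eq:cubes}
x^3+y^3+z^3=k.
\end{equation}
We first recall the problem. A polynomial equation over $\ZZ$ is \emph{locally soluble} if it has a solution in $\RR$ and in $\ZZ_p$ for every prime $p$. It satisfies the \emph{integral Hasse principle} if it either has a solution in $\ZZ$ or is not locally soluble.

Equation~\eqref{eq:cubes} is locally soluble exactly when $k\not\equiv\pm4\pmod 9$. Heath-Brown~\cite{HB} conjectured that it then has infinitely many integer solutions, and Colliot-Th\'el\`ene and Wittenberg~\cite{CTW} showed that there is no Brauer--Manin obstruction to the existence of one. A weaker form of the conjecture asks for the integral Hasse principle for 100\% of $k$. Wang~\cite{Wang}, building on work of Diaconu~\cite{Diaconu}, has deduced this from a list of conjectures which includes the Riemann Hypothesis and the Ratios Conjectures for certain Hasse--Weil $L$-functions. Unconditionally, Wooley~\cite{Wooley3} showed that $\gg K^{0.917}$ integers up to $K$ are sums of three positive cubes.

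The difficulty is that the degree equals the number of variables. For a typical $k$, one expects only a bounded number of solutions in each dyadic range. For one well-known family with this feature there is an unconditional result.

\begin{theorem*}[Ghosh and Sarnak~\cite{GS}]
The equation $x^2+y^2+z^2-xyz=k$ satisfies the integral Hasse principle for 100\% of integers $k$.
\end{theorem*}

Their proof is a variance computation, and it exploits the fact that the equation is quadratic in each variable. For~\eqref{eq:cubes}, the corresponding computation requires an asymptotic formula for the number of solutions of
\begin{equation}\label{eq:six}
x_1^3+x_2^3+x_3^3=x_4^3+x_5^3+x_6^3,
\end{equation}
of the kind conjectured by Hooley~\cite{Hooley86}.

We prove such a formula, and with it the integral Hasse principle for 100\% of equations, after adding to~\eqref{eq:cubes} a single linear term with a small varying coefficient.

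\begin{theorem}\label{thm}
Fix $\delta>0$, and let $A=A(K)$ satisfy $K^{2/9+\delta}\le A\le K^{1/3}$. Then the equation
\begin{equation}\label{eq:one}
x^3+y^3+z^3+ax=k
\end{equation}
satisfies the integral Hasse principle for 100\% of the pairs $(a,k)\in\ZZ^2$ with $|a|\le A$ and $|k|\le K$. It fails to be locally soluble exactly when $9\mid a$ and $k\equiv\pm4\pmod 9$. In particular, the proportion of these pairs for which it has an integer solution tends to $79/81$.
\end{theorem}

Here ``100\%'' means that the number of exceptional pairs is $o(AK)$ as $K\to\infty$. It follows that, for all but $o(A)$ values of $a$, the polynomial $x^3+y^3+z^3+ax$ represents all but $o(K)$ of the integers in $[-K,K]$ that it represents locally.

The solutions that we find have $x,y,z$ of order $K^{1/3}$. The linear term would be comparable with the cubes if $a$ had order $K^{2/3}$. At the lower end of our range, $ax$ is $O(K^{5/9+\delta})$, which is less than the gap between consecutive cubes of order $K$. Note also that the theorem concerns almost every $a$, and not merely some $a$ depending on $k$. Each equation~\eqref{eq:one} has as few expected solutions as~\eqref{eq:cubes}.

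Averaging over coefficients is an established way to prove the Hasse principle: see Br\"udern and Dietmann~\cite{BD}, Browning, Le Boudec and Sawin~\cite{BLS} and, for rational points on cubic surfaces, Browning and Zanoli~\cite{BZ}. In those works the leading coefficients vary, and there are more variables than the degree. We know of no earlier unconditional result of this kind for~\eqref{eq:one}.

If every variable has a linear term, the coefficients can be taken much smaller.

\begin{theorem}\label{thm2}
Fix $\delta>0$, and let $A=A(K)$ satisfy $K^{2/21+\delta}\le A\le K^{1/3}$. Then the equation
\[
x^3+y^3+z^3+ax+by+cz=k
\]
satisfies the integral Hasse principle for 100\% of the $(a,b,c,k)\in\ZZ^4$ with $|a|,|b|,|c|\le A$ and $|k|\le K$. The proportion of these for which it has an integer solution is at least $\zeta(3)/\zeta(2)-o(1)$.
\end{theorem}

For example, one may take $A=K^{1/10}$.

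\begin{remark}
In both theorems we prove more. For any fixed $R$, 100\% of the locally soluble equations have at least $R$ integer solutions. Moreover, a positive proportion of the equations have a solution in positive integers (Corollary~\ref{cor:positive}).
\end{remark}

\begin{remark}
We do not settle the problem for~\eqref{eq:cubes} itself. Any individual value of $a$, including $a=0$, may be exceptional in Theorem~\ref{thm}. The exponents $2/9$ and $2/21$ arise only in the estimate for the minor arcs, at the end of Section~\ref{sec:moment}.
\end{remark}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. A sum $\sum^*_{u \bmod q}$ is over residues coprime to $q$. The number $\eps>0$ is fixed and sufficiently small in terms of $\delta$. Implied constants may depend on $\eps$ and on the weight functions in use, except that the constant in an exponent $O(\eps)$ is absolute.

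\section{Outline of the proof}\label{sec:outline}

Put $T=K^{1/3}$, and write
\[
F(\bx)=x_1^3+x_2^3+x_3^3,\qquad P_\ba(\bx)=F(\bx)+a_1x_1+a_2x_2+a_3x_3.
\]
The coefficient $a_i$ will have size $A_i$. After renaming $\delta$, the two theorems correspond to the following two cases, which we treat together:
\begin{quote}
(I) $A_1=A$ and $A_2=A_3=0$, where $T^{2/3+\delta}\le A\le T$;

(II) $A_1=A_2=A_3=A$, where $T^{2/7+\delta}\le A\le T$.
\end{quote}
In case~(I) it is always understood that $a_2=a_3=0$, also when we average over residue classes or over $p$-adic integers.

It is convenient to average smoothly. Fix a smooth function $\psi\ge0$ which is supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. If $A_i=A$, let $\nu_i$ be the probability measure on $\ZZ$ proportional to $\psi(a/A)$. If $A_i=0$, let $\nu_i$ be the unit mass at $0$. Put $\nu(\ba)=\prod_i\nu_i(a_i)$. For a compactly supported function $w$ on $\RR^3$, define
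\[
r_w(\ba,k)=\sum_{\substack{\bx\in\ZZ^3\\ P_\ba(\bx)=k}}w(\bx/T).
\]

We compare $r_w(\ba,k)$, in mean square, with a product of local densities. The region $|F|\le1$ has infinite volume, so $w$ can be chosen to make the real density equal to any prescribed number $L$. The variance turns out to be $O(L)$, and Chebyshev's inequality then leaves few exceptions when $L$ is large. This scheme is that of Ghosh and Sarnak~\cite{GS}, as adapted to three cubes by Diaconu~\cite{Diaconu} and Wang~\cite{Wang}.

The new step is an unconditional evaluation of the second moment of $r_w$, by the circle method. No factor $T^\eps$ may be lost on the diagonal solutions, since they contribute to the main term. So we remove the diagonal in each variable before dissecting the circle. What remains of the first variable is a sum, over $h=x_1-x_1'\ne0$, of quadratic Weyl sums with leading coefficient $3\alpha h$. The average over $a_1$ essentially restricts this sum to those $h$ with $\|\alpha h\|\le 1/A$. This helps twice. Only about $T/A$ values of $h$ survive on average, and on the minor arcs each surviving Weyl sum has size at most about $TA^{-1/2}$. The other four variables contribute $T^{2+\eps}$, so we win when $T^4A^{-3/2}$ is smaller than $T^3$. In case~(II) the other variables save a further factor $A$, and we also use that few of the Weyl sums can be large at the same time.

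Section~\ref{sec:local} introduces the local densities. Section~\ref{sec:moment} contains the second moment formula (Proposition~\ref{prop:main}). We deduce the integral Hasse principle in Section~\ref{sec:proof}, and determine when~\eqref{eq:one} is locally soluble in Section~\ref{sec:sol}.

\section{Local densities}\label{sec:local}

Let $U$ be either one of the two open sets
\[
U_\pm=\{\xi\in\RR^3:\ \pm\xi_1>0,\ 0<\xi_2<\xi_3\}.
\]
A \emph{weight} is a continuous real function with compact support in $U$. The push-forward of $w(\xi)\,d\xi$ under $F$ has the continuous, compactly supported density
\[
\sigma_w(t)=\iint \frac{w(\xi_1,\xi_2,\xi_3)}{3\xi_1^2}\,d\xi_2\,d\xi_3,\qquad \xi_1=\sqrt[3]{t-\xi_2^3-\xi_3^3}.
\]

For the finite places we need the sums
\[
S(q;u,c)=\sum_{x\bmod q}e\big((ux^3+cx)/q\big),\qquad \gcd(u,q)=1.
\]
Write $q=q_1q_2$, where $q_1$ is the product of the primes dividing $q$ exactly once, and put $\kappa(q)=q_1^{-1/2}q_2^{-1/3}$. Uniformly in $u$ and $c$ we have
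\begin{equation}\label{eq:complete}
S(q;u,c)\ll q^{1+\eps}\kappa(q),\qquad S(q;u,c)\ll q^{1/2+\eps}\gcd(q,c).
\end{equation}
For the first bound, factor the sum by the Chinese remainder theorem, and apply Weil's bound at the primes dividing $q_1$ and Hua's bound $O(q_2^{2/3+\eps})$ to the rest~\cite[Theorem~7.1]{Vaughan}. The second bound is~\cite[Lemma~4.1]{Vaughan}. Since $q_2$ is squarefull,
\begin{equation}\label{eq:kappa}
\sum_q q^{5/4}\kappa(q)^6\le\sum_{q_1}q_1^{-7/4}\sum_{q_2}q_2^{-3/4}<\infty.
\end{equation}

Let $s_i(q,u)$ be the mean of $|S(q;u,ua_i)/q|^2$ over $a_i \bmod q$. Thus $s_i(q,u)=1/q$ if $A_i=A$, by Parseval's identity, and $s_i(q,u)=|S(q;u,0)/q|^2$ if $A_i=0$. Define
\[
\fs(q)=\sideset{}{^*}\sum_{u\bmod q}\ \prod_{i=1}^3s_i(q,u),\qquad \fS_W=\sum_{q\mid W}\fs(q),\qquad \fS=\sum_{q\ge1}\fs(q).
\]
The terms are non-negative, and $\fS$ is finite by~\eqref{eq:complete} and~\eqref{eq:kappa}. In case~(II) we have $\fS=\sum_q\varphi(q)q^{-3}=\zeta(2)/\zeta(3)$.

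For a positive integer $W$, put
\[
\rho_W(\ba,k)=W^{-2}\,\#\{\bx\bmod W: P_\ba(\bx)\equiv k \bmod W\}.
\]
This is positive whenever $P_\ba=k$ is locally soluble. Its Fourier expansion in $k$ is
\[
\rho_W(\ba,k)=\sum_{q\mid W}\ \sideset{}{^*}\sum_{u\bmod q}e(-uk/q)\prod_{i=1}^3\frac{S(q;u,ua_i)}{q}.
\]
So, as $(\ba,k)$ runs over the residue classes modulo $W$, the function $\rho_W$ has mean $1$ and mean square $\fS_W$.

\begin{lemma}\label{lem:local}
For every $\gamma>0$ there is $\tau>0$ such that, for all $W$, the proportion of classes $(\ba,k)$ modulo $W$ with $0<\rho_W(\ba,k)<\tau$ is at most $\gamma$.
\end{lemma}

\begin{proof}
Choose $y\ge2$ with $\sum_{q>y}\fs(q)\le\gamma/8$. Let $W'$ be the largest divisor of $W$ with no prime factor $p\le y$. Then $\rho_W$ is the product of $\rho_{W'}$ and one factor $\rho_{p^j}$, with $j\ge0$, for each $p\le y$. The variance of $\rho_{W'}$ is $\fS_{W'}-1\le\gamma/8$. Hence $\rho_{W'}\ge1/2$ outside a proportion $\gamma/2$ of the classes.

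Now fix $p\le y$, and regard $\ba$ and $k$ as $p$-adic variables. For each $\ba$, the polynomial $P_\ba$ has finitely many critical values. If $k$ is not one of them, then compactness and Hensel's lemma show that $\rho_{p^j}(\ba,k)$ is constant for large $j$. So the infimum of the non-zero terms of the sequence $(\rho_{p^j}(\ba,k))_{j\ge0}$ is positive almost everywhere. It is therefore at least some $\tau_p>0$ outside a set of measure $\gamma/(2y)$. Take $\tau=\frac12\prod_{p\le y}\tau_p$.
\end{proof}

\section{The second moment}\label{sec:moment}

Throughout this section we are in case~(I) or case~(II). The main result is an averaged form of the conjectured asymptotic formula for~\eqref{eq:six}.

\begin{proposition}\label{prop:main}
For any two weights $w,w'$ on $U$,
\[
\lim_{T\to\infty}\frac1{T^3}\sum_{\ba}\nu(\ba)\sum_{k\in\ZZ}r_w(\ba,k)\,r_{w'}(\ba,k)
=\fS\int_\RR\sigma_w\sigma_{w'}+\int_U ww'.
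\]
\end{proposition}

We draw two consequences first. One is the variance formula used to prove the theorems.

\begin{corollary}\label{cor:variance}
For any weight $w$ and any positive integer $W$,
\begin{multline*}
\lim_{T\to\infty}\frac1{T^3}\sum_{\ba}\nu(\ba)\sum_{k\in\ZZ}\big(r_w(\ba,k)-\sigma_w(k/T^3)\rho_W(\ba,k)\big)^2\\
=(\fS-\fS_W)\int_\RR\sigma_w^2+\int_U w^2.
\end{multline*}
\end{corollary}

\begin{proof}
Expand the square. The term $r_w^2$ is given by the proposition. The measure $\nu$ becomes equidistributed modulo $W$, so the term $\sigma_w^2\rho_W^2$ contributes $\fS_W\int\sigma_w^2$ in the limit. The cross term is $-2$ times
\[
\frac1{T^3}\sum_\ba\nu(\ba)\sum_\bx w(\bx/T)\,\sigma_w\big(P_\ba(\bx)/T^3\big)\,\rho_W\big(\ba,P_\ba(\bx)\big).
\]
Here $P_\ba(\bx)/T^3=F(\bx/T)+O(1/T)$. The mean of $\rho_W(\ba,P_\ba(\bx))$ over $\ba$ and $\bx$ modulo $W$ equals the mean square of $\rho_W$. Splitting into residue classes, we see that the displayed expression tends to $\fS_W\int w(\xi)\sigma_w(F(\xi))\,d\xi=\fS_W\int\sigma_w^2$.
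\end{proof}

\begin{corollary}\label{cor:positive}
For large $T$, the equation $P_\ba(\bx)=k$ has a solution in positive integers for a proportion $\gg1$ of the $(\ba,k)$ with $|a_i|\le A_i$ and $0<k\le T^3$.
\end{corollary}

\begin{proof}
Replace $A$ by $A/2$ and $\delta$ by $\delta/2$, so that $\nu$ is supported in the given box. Take a non-zero weight $w\ge0$ supported in $U_+\cap\{F<1/2\}$. For large $T$, the function $r_w$ is supported on $0<k\le T^3$. We have $\sum\nu r_w\gg T^3$, and $\sum\nu r_w^2\ll T^3$ by the proposition. Apply the Cauchy--Schwarz inequality.
\end{proof}

We turn to the proof of the proposition. Call $w$ a \emph{product weight} if it has the form $w_1(\xi_1)w_2(\xi_2)w_3(\xi_3)$, with each $w_i$ smooth, and is supported in a closed box contained in $U$. Given any weight $w$, there is a finite sum $w_0$ of non-negative product weights such that, for every $\gamma>0$, some linear combination of product weights differs from $w$ by at most $\gamma w_0$. This follows from a partition of unity and the Weierstrass approximation theorem. Both sides of the proposition are bilinear in $w,w'$, and are non-negative when $w,w'\ge0$. So it suffices to treat product weights, and we fix two of them, $w$ and $w'$, for the rest of the section.

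Define
\[
g_i(\alpha;a)=\sum_{x\in\ZZ}w_i(x/T)\,e\big(\alpha(x^3+ax)\big),
\]
define $g_i'$ in the same way using $w_i'$, and put
\[
G_i(\alpha)=\sum_a\nu_i(a)\,g_i(\alpha;a)\,\overline{g_i'(\alpha;a)}.
\]
The double sum in the proposition equals $\int_0^1G_1G_2G_3\,d\alpha$. We separate the diagonal by writing $G_i=D_i+E_i$, where
\begin{align*}
D_i&=\sum_xw_i(x/T)w_i'(x/T)=T\int_\RR w_iw_i'+O(1),\\
E_i(\alpha)&=\sum_a\nu_i(a)\sum_{x\ne x'}w_i(x/T)w_i'(x'/T)\,e\big(\alpha(x-x')(x^2+xx'+x'^2+a)\big).
\end{align*}
In the last sum $x$ and $x'$ have the same sign and have order $T$, while $|a|\le2T$. So for large $T$ no frequency vanishes, and $\int_0^1E_i=0$.

The first lemma reduces the problem to the integral of $E_1E_2E_3$.

\begin{lemma}\label{lem:diagonal}
We have
\begin{equation}\label{eq:L2}
\int_0^1|E_i|^2\ll \frac{T^{2+\eps}}{1+A_i}
\end{equation}
for each $i$, and
\begin{equation}\label{eq:reduce}
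\int_0^1G_1G_2G_3=T^3\int_Uww'+\int_0^1E_1E_2E_3+o(T^3).
\end{equation}
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:L2} is a weighted count of the solutions of
\[
(x-x')(x^2+xx'+x'^2+a)=(y-y')(y^2+yy'+y'^2+b)\ne0.
\]
Fix $a,x,x'$. By the divisor bound there are $O(T^\eps)$ choices for $h=y-y'$. With $m=y+y'$, each choice determines $3m^2+4b$. Since $|m|\gg T$ and $b=O(T)$, this leaves $O(1)$ choices for $(m,b)$. As $\nu_i(b)\ll(1+A_i)^{-1}$, we obtain~\eqref{eq:L2}.

Now expand $\prod_i(D_i+E_i)$. The terms with exactly one factor $E_i$ integrate to zero. By~\eqref{eq:L2} and the Cauchy--Schwarz inequality, a term with exactly two such factors contributes $O(T^{3+\eps}A^{-1/2})$, except for $D_1E_2E_3$ in case~(I). In that case $\int E_2E_3$ counts solutions of $y^3+z^3=y'^3+z'^3$ with $y\ne y'$. The definition of $U$ gives $0<y<z$ and $0<y'<z'$, so $\{y,z\}\ne\{y',z'\}$. By a theorem of Hooley~\cite{Hooley80} (see also~\cite{Wooley2}), there are $O(T^{5/3+\eps})$ such solutions in positive integers of size $O(T)$. This proves~\eqref{eq:reduce}.
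\end{proof}

Put $H=T^{7/6}$. Let $\fM\subset\RR/\ZZ$ be the union of the arcs $|q\alpha-u|\le HT^{-3}$ with $1\le u\le q\le H$ and $\gcd(u,q)=1$. These arcs are disjoint for large $T$, and their total measure is $O(T^{-2/3})$. Let $\fm$ be the complement of $\fM$. Then
\begin{equation}\label{eq:minor}
\|q\alpha\|>T^{-11/6}\qquad\text{for all $\alpha\in\fm$ and $1\le q\le T^{7/6}$.}
\end{equation}

On $\fM$ we use Poisson summation, as in~\cite[Theorem~4.1]{Vaughan}; for Weyl sums with a linear term, compare Br\"udern and Robert~\cite{BR}.

\begin{lemma}\label{lem:major}
As $T\to\infty$, we have $T^{-3}\int_\fM E_1E_2E_3\to\fS\int_\RR\sigma_w\sigma_{w'}$.
\end{lemma}

\begin{proof}
Write $\alpha=u/q+\lambda T^{-3}$, and put $\Lambda=1+|\lambda|$ and $Y=q\Lambda/T$. Let $|a|\le 2T$. Poisson summation gives
\[
g_i(\alpha;a)=\frac Tq\sum_{b\in\ZZ}S(q;u,ua+b)J(b),
\]
where
\[
J(b)=\int w_i(\xi)\,e\big(\lambda(\xi^3+a\xi T^{-2})-bT\xi/q\big)\,d\xi.
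\]
The support of $w_i$ avoids $0$, so the second derivative test gives $J(b)\ll\Lambda^{-1/2}$. If $|b|/Y$ exceeds a suitable constant, the derivative of the phase has order $|b|T/q$, and two integrations by parts give $J(b)\ll(|b|T/q)^{-2}$. Hence, for all $b$,
\[
J(b)\ll\Lambda^{-1/2}(1+|b|/Y)^{-2}.
\]

Group the integers $b$ according to $d=\gcd(q,ua+b)$. Those in one group lie in a single class modulo $d$. For one element of that class with $|b|$ minimal, use the first bound in~\eqref{eq:complete}. For the others use the second bound, noting that the sum of $(1+|b|/Y)^{-2}$ over them is $O(Y/d)$. Summing over $d\mid q$, we find
\begin{equation}\label{eq:majorant}
g_i(\alpha;a)\ll q^{2\eps}\kappa(q)\,T\Lambda^{-1/2}+q^{2\eps}(q\Lambda)^{1/2}.
\end{equation}
The same holds for $g_i'$, so $|G_i|^3$ is bounded by a constant times the sum of the sixth powers of these two terms.

On $\fM$ we have $q\Lambda\le2H$. So the sixth power of the second term has integral $O(H^{3+12\eps}T^{-2/3})=O(T^{17/6+14\eps})$. The sixth power of the first has integral at most
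\[
T^3\sum_qq^{1+12\eps}\kappa(q)^6\int_\RR(1+|\lambda|)^{-3}\,d\lambda,
\]
and the sum converges by~\eqref{eq:kappa}. It follows that $\int_\fM|G_i|^3\ll T^3$. Since $\int_\fM|D_i|^3=o(T^3)$, H\"older's inequality allows us to replace each $E_i$ by $G_i$ in the statement. It also follows that the part of $\fM$ where $q>Q$ or $|\lambda|>Q$ contributes to $T^{-3}\int_\fM |G_1G_2G_3|$ an amount whose upper limit in $T$ tends to zero as $Q\to\infty$.

For fixed $Q$, and uniformly for $q\le Q$, $|\lambda|\le Q$ and $|a|\le2T$, we have
\[
g_i(\alpha;a)=\frac TqS(q;u,ua)\,v_i(\lambda)+o(T),\qquad v_i(\lambda)=\int w_i(\xi)e(\lambda\xi^3)\,d\xi.
\]
Define $v_i'$ similarly. Averaging over $a$ gives $T^{-2}G_i=s_i(q,u)v_i(\lambda)\overline{v_i'(\lambda)}+o(1)$. The required limit is therefore
\[
\fS\int_\RR v_1v_2v_3\,\overline{v_1'v_2'v_3'}\,d\lambda.
\]
Finally, $v_1v_2v_3$ and $v_1'v_2'v_3'$ are the Fourier transforms of $\sigma_w$ and $\sigma_{w'}$, and we conclude by Plancherel's theorem.
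\end{proof}

For the minor arcs we need a standard fact about Diophantine approximation.

\begin{lemma}\label{lem:lattice}
Let $\beta\in\RR$ and $X,\Delta>0$. Suppose that $M\ge1$ integers $n\in[1,X]$ satisfy $\|n\beta\|\le\Delta$. Then either $M\le8X\Delta$, or there is a positive integer $q\le X/M$ with $\|q\beta\|\le\Delta/M$.
\end{lemma}

\begin{proof}
These integers give $M$ non-zero points of the unimodular lattice $\{(n,n\beta-j):n,j\in\ZZ\}$ in the rectangle $[0,X]\times[-\Delta,\Delta]$. If they lie on a line through the origin, they are distinct positive multiples of one lattice vector, and its first coordinate is the required $q$. Otherwise $M\ge2$, and the convex hull of these points and the origin can be cut into at least $M-1$ lattice triangles. Each has area at least $1/2$, so $M-1\le4X\Delta$.
\end{proof}

Fix $C$ so large that the supports of $w_1$ and $w_1'$ lie in $[-C/2,C/2]$. Put $\eta=T^\eps/A$, and define
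\[
\cH(\alpha)=\{h\in\ZZ:0<|h|\le CT,\ \|\alpha h\|\le\eta\},\qquad N(\alpha)=\#\cH(\alpha).
\]
The next lemma bounds $E_1$ in terms of $N$, and the one after it bounds $N$ on average.

\begin{lemma}\label{lem:pointwise}
For $\alpha\in\fm$ we have
\begin{align}
E_1(\alpha)&\ll1+T^{1+\eps}A^{-1/2}N(\alpha),\label{eq:first}\\
E_1(\alpha)&\ll1+T^{O(\eps)}\big(T^{3/4}N(\alpha)^{3/4}+T^{11/12}N(\alpha)^{1/2}\big).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
We have $E_1(\alpha)=\sum_{0<|h|\le CT}\big(\sum_a\nu_1(a)e(\alpha ha)\big)Q_h$, where
\[
Q_h=\sum_xV_h(x/T)\,e\big(\alpha h(3x^2+3hx+h^2)\big),\qquad V_h(\xi)=w_1(\xi+h/T)\,w_1'(\xi).
\]
Each derivative of $V_h$ is bounded independently of $h$. By Poisson summation, the sum over $a$ is $O_j((1+A\|\alpha h\|)^{-j})$ for every $j$. Hence
\[
E_1(\alpha)\ll1+\sum_{h\in\cH(\alpha)}|Q_h|.
\]

Let $h\in\cH(\alpha)$, put $s=h/T$, and choose $t\equiv\alpha h\pmod 1$ with $|t|\le\eta$. By~\eqref{eq:minor} we have $|t|T^2>T^{1/6}$. Poisson summation gives
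\[
Q_h=T\sum_{b\in\ZZ}\int V_h(\xi)\,e\big(tT^2(3\xi^2+3s\xi+s^2)-bT\xi\big)\,d\xi.
\]
On the support of $V_h$ the numbers $\xi$ and $\xi+s$ have the same sign, so $|2\xi+s|$ has order $1$. For $b=0$ the derivative of the phase therefore has order $|t|T^2$, and repeated integration by parts shows that this term contributes $O(1)$. Let $C'$ be a large constant. There are $O(|t|T)$ terms with $0<|b|\le C'|t|T$, and each contributes $O(|t|^{-1/2})$ by the second derivative test. Each remaining term contributes $O(T(|b|T)^{-2})$, by two integrations by parts. Thus $Q_h\ll1+T|t|^{1/2}\ll T\eta^{1/2}$, which proves~\eqref{eq:first}.

For~\eqref{eq:second} we use Weyl differencing. Since $V_h$ is smooth, for every $j$ we have
\[
|Q_h|^2\ll_j T\sum_{|l|\le CT}(1+T\|6\alpha hl\|)^{-j}.
\]
So $|Q_h|^2\ll T(1+M_h)$, where $M_h$ is the number of integers $l\in[1,CT]$ with $\|6\alpha hl\|\le T^{\eps-1}$. Write $N=N(\alpha)$. The $h\in\cH(\alpha)$ with $M_h\le8CT^\eps$ contribute $O(T^{1/2+\eps}N)$, which is acceptable because $N\ll T$.

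Divide the other $h\in\cH(\alpha)$ into $O(\log T)$ classes $M\le M_h<2M$, and let $N_M$ be the size of one class. For each $h$ in it, Lemma~\ref{lem:lattice} provides $l\ge1$ such that the integer $n=6|h|l$ satisfies
\begin{equation}\label{eq:n}
1\le n\le 6C^2T^2/M,\qquad\|\alpha n\|\le T^{\eps-1}/M.
\end{equation}
Let $M'$ be the number of solutions $n$ of~\eqref{eq:n}, so that $N_M\ll T^\eps M'$ by the divisor bound. Apply Lemma~\ref{lem:lattice} again. Either $M'\ll T^{1+\eps}M^{-2}$, or there is a positive integer $q$ with
\[
q\ll \frac{T^2}{MM'},\qquad \|q\alpha\|\le\frac{T^{\eps-1}}{MM'}.
\]
In the second case,~\eqref{eq:minor} forces $MM'\ll T^{5/6+\eps}$. Since also $N_M\le N$, we get
\begin{align*}
N_M&\ll T^{2\eps}\big(\min(N,TM^{-2})+\min(N,T^{5/6}M^{-1})\big)\\
&\le T^{2\eps}M^{-1/2}\big(T^{1/4}N^{3/4}+T^{5/12}N^{1/2}\big).
\end{align*}
Each $h$ in the class has $Q_h\ll(TM)^{1/2}$, and~\eqref{eq:second} follows.
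\end{proof}

We will use the following theorem of Robert and Sargos~\cite[Theorem~2]{RS}, in the case of exponent $3$. For $\Delta>0$, the number of integer solutions of
\[
|y_1^3+y_2^3-y_3^3-y_4^3|\le\Delta M^3,\qquad M<y_1,\dots,y_4\le2M,
\]
is $O(M^{2+\eps}+\Delta M^{4+\eps})$. The same bound holds when the $y_i$ range over $[c_1M,c_2M]$, for fixed $0<c_1<c_2$. Indeed, with $X=\Delta M^3$, the count over any range is comparable to $X\int_{|\beta|\le1/X}|\sum_ye(\beta y^3)|^4\,d\beta$. So we may cover the range by dyadic intervals and apply Minkowski's inequality.

\begin{lemma}\label{lem:mean}
For $i=2,3$ we have
\[
\int_0^1N(\alpha)\,|E_i(\alpha)|^2\,d\alpha\ll T^{O(\eps)}\Big(\frac{T^3}{A(1+A_i)}+T^2\Big).
\]
\end{lemma}

\begin{proof}
Write $|E_i(\alpha)|^2=\sum_nc(n)e(\alpha n)$. The indicator function of $\|t\|\le\eta$ is bounded above by a multiple of a Fej\'er kernel, of degree at most $1/\eta\le A$ and with coefficients $O(\eta)$. Substitute $t=\alpha h$ and sum over $h$. By the divisor bound, the integral is
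\[
\ll\eta\sum_{0<|h|\le CT}\ \sum_{|j|\le A}|c(hj)|\ll\eta Tc(0)+\eta T^\eps\sum_{|n|\le CAT}|c(n)|.
\]
The first term is acceptable by~\eqref{eq:L2}. Every frequency occurring in $|E_i|^2$ has the form $y_1^3+y_2^3-y_3^3-y_4^3+O(AT)$, with the $y_j$ positive and of order $T$. As $\nu_i$ has total mass $1$, the last sum is bounded by a constant times the number of such quadruples with $y_1^3+y_2^3-y_3^3-y_4^3=O(AT)$. By the theorem of Robert and Sargos, this number is $O(AT^{2+\eps})$. So the second term is $O(T^{2+3\eps})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:diagonal} and~\ref{lem:major}, it remains to show that $\int_\fm E_1E_2E_3=o(T^3)$. Since $|E_2E_3|\le|E_2|^2+|E_3|^2$, it is enough to prove that
\[
I=\int_\fm|E_1|\,|E_i|^2
\]
is $o(T^3)$ for $i=2,3$. From~\eqref{eq:L2}, \eqref{eq:first} and Lemma~\ref{lem:mean} we obtain
\[
I\ll T^{O(\eps)}\Big(\frac{T^4}{A^{3/2}(1+A_i)}+\frac{T^3}{A^{1/2}}\Big).
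\]
This is $o(T^3)$ in case~(I), where $A\ge T^{2/3+\delta}$. It is also $o(T^3)$ in case~(II) when $A\ge T^{1/2}$.

Suppose finally that we are in case~(II) with $A\le T^{1/2}$. Lemma~\ref{lem:mean} gives $\int N|E_i|^2\ll T^{3+O(\eps)}A^{-2}$. Combining this with~\eqref{eq:L2} by H\"older's inequality, we get
\[
\int_0^1N^s|E_i|^2\ll T^{O(\eps)}\Big(\frac TA\Big)^s\,\frac{T^2}{A}\qquad(0<s<1).
\]
Now~\eqref{eq:second} yields
\[
I\ll T^{O(\eps)}\big(T^2+T^{7/2}A^{-7/4}+T^{41/12}A^{-3/2}\big).
\]
As $A\ge T^{2/7+\delta}$, the last two terms in the bracket are at most $T^{3-7\delta/4}$ and $T^{3-1/84}$ respectively. So $I=o(T^3)$ here too.
\end{proof}

\section{Proof of Theorems~\ref{thm} and~\ref{thm2}}\label{sec:proof}

We first construct, for any $L>0$, a weight on $U_-$ with real density $L$. Fix a continuous function $\omega\colon\RR\to[0,1]$ which is supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The integral of $\xi_3^{-2}$ over the region $2<\xi_2<\xi_3$ diverges. So there is a continuous function $\chi$, with compact support in that region, such that
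\[
0\le\chi(\xi_2,\xi_3)\le\frac1{12\xi_3^2},\qquad\iint\chi=L.
\]
Put $w(\xi)=3\xi_1^2\,\omega(F(\xi))\,\chi(\xi_2,\xi_3)$. On its support we have $-2\xi_3\le\xi_1\le-2$. Hence $w$ is a weight on $U_-$, and $0\le w\le1$. By construction,
\[
\sigma_w=L\omega,\qquad\int w^2\le\int w=\int\sigma_w\le4L.
\]

Now fix $R\ge1$ and $\gamma>0$, and let $\tau$ be given by Lemma~\ref{lem:local}. Choose
\[
L=\max\big(2R/\tau,\ 1/(\gamma\tau^2)\big),
\]
and let $w$ be as above. Then choose $W$ so divisible that $(\fS-\fS_W)\int\sigma_w^2\le L$. The limit in Corollary~\ref{cor:variance} is at most $5L$.

Let $\mathcal B$ be the set of $(\ba,k)$ with $|a_i|\le A_i$ and $|k|\le T^3$. On $\mathcal B$ we have $T^{-3}\nu(\ba)\ge c/\#\mathcal B$, where $c>0$ depends only on $\psi$. Call $(\ba,k)\in\mathcal B$ \emph{bad} if $\rho_W(\ba,k)>0$ and the equation $P_\ba=k$ has fewer than $R$ integer solutions. If $(\ba,k)$ is bad and $\rho_W(\ba,k)\ge\tau$, then
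\[
\sigma_w(k/T^3)\rho_W(\ba,k)-r_w(\ba,k)\ge L\tau-R\ge L\tau/2.
\]
By Corollary~\ref{cor:variance}, such elements make up a proportion of $\mathcal B$ that is at most
\[
\frac{5L}{c\,(L\tau/2)^2}+o(1)\le\frac{20\gamma}{c}+o(1).
\]
By Lemma~\ref{lem:local}, the other bad elements make up a proportion at most $\gamma+o(1)$.

Every locally soluble equation with fewer than $R$ integer solutions is bad. Since $\gamma$ is arbitrary, the proportion of such equations tends to zero. With $R=1$, this is the integral Hasse principle asserted in both theorems.

The function $\rho_W$ has mean $1$ and mean square at most $\fS$. By the Cauchy--Schwarz inequality, it is positive on a proportion at least $1/\fS$ of the classes modulo $W$. Removing the bad elements and letting $\gamma\to0$, we see that a proportion at least $1/\fS-o(1)$ of the equations have an integer solution. In case~(II) we have $1/\fS=\zeta(3)/\zeta(2)$, which completes the proof of Theorem~\ref{thm2}.

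\section{Local solubility}\label{sec:sol}

To finish the proof of Theorem~\ref{thm}, we identify its local conditions.

\begin{lemma}
Equation~\eqref{eq:one} fails to be locally soluble if and only if $9\mid a$ and $k\equiv\pm4\pmod9$.
\end{lemma}

\begin{proof}
There is always a real solution.

Let $p\ne3,7$. We claim that $y^3+z^3\equiv k\pmod p$ has a solution other than $(0,0)$. If $p\mid k$, take $(1,-1)$. Suppose that $p\nmid k$. If $p\equiv2\pmod3$, then $k$ is a cube modulo $p$. Otherwise $p\ge13$, and Hasse's bound gives at least $p+1-2\sqrt p-3>0$ affine solutions. This proves the claim, and Hensel's lemma gives a solution of~\eqref{eq:one} in $\ZZ_p$ with $x=0$.

Modulo $7$, the non-zero pairs $(y,z)$ give the values $0,\pm1,\pm2$ of $y^3+z^3$. The cubic $k-x^3-ax$ takes at least three values modulo $7$, so one of them differs from $\pm3$. Again Hensel's lemma applies.

The cubes of units in $\ZZ_3$ are the elements of $\pm1+9\ZZ_3$. So the sums of two cubes in $\ZZ_3$ are exactly the elements congruent to $0,\pm1,\pm2$ modulo $9$. Therefore~\eqref{eq:one} is insoluble in $\ZZ_3$ if and only if
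\[
k-x^3-ax \bmod 9\ \in\ \{3,4,5,6\}\qquad\text{for all }x.
\]
Taking $x=0,3,6$ shows that this requires $3\mid a$. In that case the values of the left-hand side are $k$ and $k\pm(1+a)$. If $a\equiv3$ or $6\pmod 9$, two of these values differ by $4$ modulo $9$, so they cannot all lie in $\{3,4,5,6\}$. If $9\mid a$, they all lie in this set exactly when $k\equiv\pm4\pmod9$.
\end{proof}

The lemma excludes $2$ of the $81$ classes of $(a,k)$ modulo $9$, and Theorem~\ref{thm} follows.

\end{document}
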